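\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[text={5.58in,8.5in},centering,letterpaper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title[Generating meridians and bridge spheres]
{Smallest generating sets of meridians\\ need not come from bridge spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Meridional Rank Conjecture (MRC) would follow if every smallest set of meridians generating a link group came from a bridge sphere, as it does for hyperbolic $2$-bridge links. We show that this fails for infinitely many hyperbolic knots of each bridge number $b\geq 3$. The obstruction is a duality formula for reflection quotients: the volumes spanned by the upper and by the lower meridians of a minimal bridge sphere have a product which is independent of the sphere.
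\end{abstract}

\maketitle

\section{Introduction}

Let $L\subset S^3$ be a link with group $G(L)=\pi_1(S^3\backslash L)$, bridge number $\beta(L)$ and meridional rank $\mu(L)$. The trivial tangle on either side of an $n$-bridge sphere has a group which is free on $n$ meridians, and these meridians generate $G(L)$. We call a generating set obtained in this way a {\it bridge system}. Thus $\mu(L)\leq\beta(L)$, and the meridional rank conjecture of Cappell and Shaneson~\cite[Problem 1.18]{K3}, or MRC, predicts equality. Equality has been proved for many families of links; see for instance~\cite{BZ85, RZ87, BZ89, Cor14, BDJW17, BBK21, BBKM23, BKP24, GGLW26}.

The most direct explanation for MRC would be that {\it every generating set of $\mu(L)$ meridians is a bridge system}. This is true for hyperbolic $2$-bridge links, by a theorem announced by Agol and proved in~\cite[Theorem 1.2]{ALSS20}: the upper and lower pairs are the only generating pairs of meridians. For an arbitrary link, meridians which generate the group through Wirtinger relations~\cite{BKVV20}, or through relations carried by plain spheres~\cite{BKP26}, yield a bridge position with as many bridges as generators. We show that the direct explanation is wrong as soon as there are three bridges.

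\begin{theorem}\label{thm:main}
For every $b\geq 3$ there are infinitely many hyperbolic knots $K$ with $\beta(K)=\mu(K)=b$ whose group has a generating set of $b$ meridians which is not a bridge system for any bridge sphere of $K$.
\end{theorem}

The knots and the generators are explicit, and the simplest example is the knot $9_{43}$. All our examples satisfy MRC, and this paper does not decide the conjecture. It shows that a proof of MRC cannot simply realize the given generators by a bridge sphere, even after rewriting them by conjugating one by another.

To prove Theorem~\ref{thm:main} we must exclude all bridge spheres of $K$ at once. We do so without classifying them, by extracting more information from a reflection quotient than its rank.

\begin{definition}\label{def:reflection}
Let $V$ be a Euclidean space of dimension $d$. A homomorphism $\rho\colon G(L)\to O(V)$ is a {\it reflection representation of rank $d$} if it sends every meridian to the reflection in a hyperplane, and the unit normals to these hyperplanes, called {\it roots}, span $V$. It has {\it maximal rank} if $d=\beta(L)$. The {\it volume} of a $d$-tuple of meridians $\bx=(x_1,\dots,x_d)$ with roots $v_1,\dots,v_d$ is
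\[
\vol(\bx)=|\det(v_1,\dots,v_d)|.
\]
\end{definition}

A maximal rank quotient onto a finite Coxeter group, in the sense of~\cite{BBK21,BKP24}, gives such a representation. We also allow the image to be an indiscrete subgroup of $O(V)$.

\begin{theorem}\label{thm:duality}
Let $\rho$ be a reflection representation of $G(L)$ of maximal rank $b$. There is a number $T(L,\rho)>0$ such that the upper and lower systems $\bx,\by$ of every $b$-bridge sphere of $L$ satisfy
\begin{equation}\label{eq:duality}
\vol(\bx)\,\vol(\by)=T(L,\rho).
\end{equation}
\end{theorem}

The number $T(L,\rho)$ is a Reidemeister torsion. Since roots are unit vectors, no volume exceeds $1$, and we obtain our obstruction.

\begin{corollary}\label{cor:obstruction}
In the setting of Theorem~\ref{thm:duality}, a generating set $\bz$ of $b$ meridians with $\vol(\bz)<T(L,\rho)$ is not a bridge system.
\end{corollary}

The obstruction behaves well under connected sum. Combining it with the construction of Blair, Kjuchukova and Pfaff~\cite{BKP24} shows that every link is contained in an example. Equivalence of generating sets is defined in Section~\ref{sec:volume}.

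\begin{theorem}\label{thm:sums}
\leavevmode
\begin{enumerate}
\item[(a)] For any link $L$ there is a knot $U\subset S^3\backslash L$ such that $L\cup U$ satisfies MRC and has a generating set of $\mu(L\cup U)$ meridians which is not a bridge system.
\item[(b)] For any $N\geq1$ there is a knot with $\beta=\mu=2N+1$ which has $2^N-1$ pairwise inequivalent generating sets of $2N+1$ meridians, none of them a bridge system.
\end{enumerate}
\end{theorem}

Several of the ingredients have precedents. Heusener and Weidmann~\cite{HW11} found generating pairs of $2$-bridge knot groups which come from no Heegaard splitting; those pairs do not consist of meridians. Lustig and Moriah~\cite{LM91} used determinants to distinguish generating sets, and our volume is an invariant of that kind. For $b=2$, Equation~\ref{eq:duality} is the Reidemeister--Franz formula for the torsion of a lens space. Our generators are obtained by enlarging two conjugate subgroups simultaneously. This is modeled on the nonstandard generating pairs of triangle groups~\cite{Kna68} and on the device of adjoining roots to generators~\cite{BW05}.

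The paper has the following structure. Section~\ref{sec:reflection} constructs $T(L,\rho)$ and proves Theorem~\ref{thm:duality} and Corollary~\ref{cor:obstruction}. Section~\ref{sec:main} describes the knots and proves Theorem~\ref{thm:main}. Section~\ref{sec:sums} proves Theorem~\ref{thm:sums}, and Section~\ref{sec:conclusion} returns to MRC.

\section{Maximal Rank Reflection Quotients}\label{sec:reflection}

\subsection{Systems of Meridians and Their Volumes}\label{sec:volume}

By a {\it meridian} we mean any conjugate of a meridional loop of $L$ or of its inverse. A {\it system} is a tuple of meridians which generates $G(L)$. Two systems are {\it equivalent} if they are related by a sequence of the following moves:
\begin{enumerate}
\item permute the entries, or invert an entry;
\item replace $x_i$ by $x_j^{\pm1}x_ix_j^{\mp1}$ for some $j\neq i$;
\item conjugate all entries by one element.
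\end{enumerate}
Let $B$ be one of the two balls bounded by a bridge sphere. A {\it bridge system} for $B$ is the image in $G(L)$, for any choice of base path, of a basis of the free group $\pi_1(B\backslash L)$ consisting of meridians. Any system equivalent to a bridge system for $B$ is again one. Conversely, any two bridge systems for $B$ are equivalent, because the automorphisms of a free group which send each generator to a conjugate of itself are generated by moves of type (2)~\cite{Hum85,McC86}.

We write $r_v(w)=w-2\langle w,v\rangle v$ for the reflection with root $v$.

\begin{lemma}\label{lem:volume}
Let $\rho$ be a reflection representation of rank $d$. The roots of any system span $V$, so $d\leq\mu(L)\leq\beta(L)$. A system $\bx$ with $d$ entries satisfies $0<\vol(\bx)\leq1$, and its volume depends only on its equivalence class.
\end{lemma}

\begin{proof}
A vector orthogonal to the roots of a system is fixed by $G(L)$. It is therefore orthogonal to all roots, and so it is zero. This gives the first claim and the inequality $\vol(\bx)>0$. The upper bound is Hadamard's inequality. Moves (1) and (3) clearly preserve volume, and move (2) replaces $v_i$ by $\pm(v_i-2\langle v_i,v_j\rangle v_j)$.
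\end{proof}

\subsection{Torsion}\label{sec:torsion}

We work in the piecewise linear category. Let $\rho$ be a reflection representation of rank $d$, with image $\Gamma$, and let $X\to S^3$ be the cover branched over $L$ which corresponds to $\ker\rho$. The group $\Gamma$ acts on $X$. It acts freely away from the preimage of $L$, and the stabilizer of a point over $L$ is generated by a single reflection.

Choose a finite cell structure on $S^3$ in which $L$ is a subcomplex. For a subcomplex $A$ with preimage $\widetilde A\subset X$, put
\[
C_*(A)=C_*(\widetilde A;\R)\otimes_{\R\Gamma}V .
\]
After we choose an oriented lift of a cell $e$, that cell contributes a summand $V_e$ to this complex. If $e\not\subset L$, then $V_e=V$. If $e\subset L$, then $V_e=V/\R v\cong v^\perp$, where $r_v$ generates the stabilizer of the lift. Since $\rho$ is orthogonal, the inner product on $V_e$ does not depend on the lift. We declare different summands to be orthogonal.

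If $C_*(A)$ is acyclic, let $\tau(A)$ be the absolute value of its torsion with respect to orthonormal bases of the spaces $V_e$. Explicitly,
\[
\tau(A)=\prod_{k}\big({\det}'\,\partial_k\big)^{(-1)^{k+1}},
\]
where $\det'$ is the product of the nonzero singular values. Define $\tau(A,A')$ for pairs in the same way. We use three standard properties of torsion~\cite[\S3 and \S7]{Mil66}; see~\cite{LR91} for actions with finite stabilizers.

\begin{enumerate}
\item[(T1)] In a short exact sequence of complexes with compatible bases, if two terms are acyclic then so is the third, and the torsion of the middle term is the product of the other two torsions.
\item[(T2)] Acyclicity and torsion are unchanged by subdivision.
\item[(T3)] They are also unchanged by collapsing a cell through a free face, provided that the cell and the face both lie in $L$ or neither does.
\end{enumerate}

The branching does not affect the usual proofs, because the coefficient space is constant over each open cell. For (T2), filter the cokernel of the subdivision map by the skeleta of the original structure. Each graded piece is a sum of acyclic complexes of free abelian groups, tensored with spaces $V_e$, and so has torsion $1$. For (T3), the relative complex is an isometry between two coefficient spaces.

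When $C_*(S^3)$ is acyclic we set
\[
T(L,\rho)=2^{-d}\,\tau(S^3).
\]
By (T2), this does not depend on the cell structure.

\subsection{Proof of Theorem~\ref{thm:duality}}

Let $\Sigma$ be a $b$-bridge sphere bounding balls $B_+$ and $B_-$, and take a cell structure in which it is a subcomplex. Let $\bx=(x_1,\dots,x_b)$ and $\by$ be the upper and lower systems. By Lemma~\ref{lem:volume} we may compute their volumes in any convenient meridional bases. Let $v_i$ be the root of $x_i$, and let $M\colon\R^b\to V$ be the map sending the $i$-th basis vector to $v_i$. Then $M$ is invertible and $|\det M|=\vol(\bx)$.

{\it The two balls.} The pair $(B_+,B_+\cap L)$ is homeomorphic to $(D\times I,P\times I)$, where $P$ is a set of $b$ points in a disk $D$. By collapses as in (T3), it reduces to a star $Y$ with center the base point and with edges $\epsilon_1,\dots,\epsilon_b$ ending at the points of $P$. We take $x_i$ to be the meridian determined by $\epsilon_i$. Lift all edges so that they start at one lift of the center. Then
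\[
C_1(Y)=V^b,\qquad C_0(Y)=V\oplus\bigoplus_{i=1}^b v_i^\perp .
\]
A vector $w$ on $\epsilon_i$ has boundary $-w$ at the center, together with the orthogonal projection of $w$ to $v_i^\perp$ at the $i$-th leaf.

The lines $\R v_i$ on the edges and the space $V$ at the center form a subcomplex $\R^b\to V$, with differential $-M$. The quotient complex is the sum of the identity maps of the spaces $v_i^\perp$. Hence $C_*(B_+)$ is acyclic and $\tau(B_+)=\vol(\bx)$. In the same way, $\tau(B_-)=\vol(\by)$.

{\it The sphere.} Use the cell structure on $\Sigma$ which consists of one $2$-cell and a star with $2b$ edges ending at the punctures. Since the upper tangle is trivial, we can choose the star so that its edges determine, in cyclic order, the meridians $x_1,x_1^{-1},\dots,x_b,x_b^{-1}$. The boundary of the $2$-cell runs out along each edge and back, turning once around the puncture at its end. A lift of the $2$-cell therefore has boundary
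\[
\sum_{i=1}^b\Big((1-r_{v_i})\,\tilde\epsilon_{2i-1}+(r_{v_i}-1)\,\tilde\epsilon_{2i}\Big).
\]
Now $(1-r_{v_i})w=2\langle w,v_i\rangle v_i$. So the $2$-cell, the root lines on the edges, and the center form a subcomplex
\[
V\xrightarrow{\ \partial_2\ }\R^b\oplus\R^b\xrightarrow{\ \partial_1\ }V,\qquad
\partial_2w=(2M^{\mathsf T}w,\,-2M^{\mathsf T}w),\qquad \partial_1(s,t)=-M(s+t).
\]
As before, the quotient is a sum of identity maps. The subcomplex is acyclic, with
\[
{\det}'\,\partial_1=2^{b/2}\vol(\bx),\qquad {\det}'\,\partial_2=2^{3b/2}\vol(\bx).
\]
Thus $\tau(\Sigma)=2^{-b}$.

{\it Gluing.} Apply (T1) to the pairs $(B_-,\Sigma)$ and $(S^3,B_+)$, which have the same relative complex. We find that $C_*(S^3)$ is acyclic and that
\[
\tau(S^3)=\frac{\tau(B_+)\,\tau(B_-)}{\tau(\Sigma)}=2^b\vol(\bx)\vol(\by).
\]
This is Equation~\ref{eq:duality}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:obstruction}]
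If $\bz$ is a bridge system, it belongs to one side of a $b$-bridge sphere. Let $\by$ be a bridge system for the other side. Then $\vol(\bz)=T(L,\rho)/\vol(\by)\geq T(L,\rho)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix integers $b\geq3$ and $n\geq 2$, and put $k=b-3$. We define a knot $K_{b,n}$ in Section~\ref{sec:knots} and find an unexpected system of meridians for it in Section~\ref{sec:system}. Volumes are computed in Section~\ref{sec:quotient}, and hyperbolicity is checked in Section~\ref{sec:hyperbolic}.

\subsection{The Knots}\label{sec:knots}

We read diagrams from top to bottom and label each strand by the Wirtinger loop which passes under it from left to right. The two legs of a local maximum then carry inverse labels, and a local minimum imposes the relation that its two labels are inverse. The braid generator $\sigma_i$ and its inverse change the labels in positions $i$ and $i+1$ by
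\begin{equation}\label{eq:artin}
\sigma_i\colon(x,y)\mapsto(xyx^{-1},\,x),\qquad \sigma_i^{-1}\colon(x,y)\mapsto(y,\,y^{-1}xy).
\end{equation}
In particular, the two labels above a twist region generate the same subgroup as the two labels below it.

\begin{definition}\label{def:knots}
The diagram of $K_{b,n}$ is built in four steps (see Figure~\ref{fig:knot}).
\begin{enumerate}
\item Start with two maxima, whose legs are labeled $a_1,a_1^{-1},a_2,a_2^{-1}$. Apply the braid $\omega_n=\sigma_2^{-n}\sigma_1\sigma_2^{-1}$, and call the resulting labels $p_1,p_2,p_3,p_4$.
\item Between the second and third strands insert $k+1$ maxima side by side, with left legs labeled $m,s_1,\dots,s_k$.
\item If $k\geq1$, apply $\sigma_4^3\sigma_6^3\cdots\sigma_{2k+2}^3\sigma_{2k+4}^6$. Then join the strands in positions $(5,6)$, $(7,8)$, \dots, $(2k+3,2k+4)$ by $k$ minima. If $k=0$, do nothing.
\item Six strands remain, with labels $p_1,p_2,m,q_0,q_1,p_4$. Apply $\sigma_2^2\sigma_4^{-3}$, and join the strands in positions $(1,2)$, $(3,4)$, $(5,6)$ by three minima.
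\end{enumerate}
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=9mm,y=7mm,thick]
\foreach \x in {0,1,6,7}{\draw (\x,9.2)--(\x,2.2);}
\foreach \x in {2,3}{\draw (\x,6.5)--(\x,2.2);}
\foreach \x in {4,5}{\draw (\x,6.5)--(\x,4.9);}
\foreach \x in {0,6}{\draw (\x,9.2) arc (180:0:0.5);}
\foreach \x in {2,4}{\draw (\x,6.5) arc (180:0:0.5);}
\draw (4,4.9) arc (180:360:0.5);
\foreach \x in {0,2,6}{\draw (\x,2.2) arc (180:360:0.5);}
\draw[fill=white] (-0.3,8.1) rectangle (6.3,8.9); \node at (3,8.5){$\omega_n$};
\draw[fill=white] (2.8,5.3) rectangle (4.2,6.1); \node at (3.5,5.7){$3$};
\draw[fill=white] (4.8,5.3) rectangle (6.2,6.1); \node at (5.5,5.7){$6$};
\draw[fill=white] (0.8,2.7) rectangle (2.2,3.5); \node at (1.5,3.1){$2$};
\draw[fill=white] (2.8,2.7) rectangle (6.2,3.5); \node at (4.5,3.1){$-3$};
\node at (0.5,10.05){$a_1$}; \node at (6.5,10.05){$a_2$};
\node at (2.5,7.3){$m$}; \node at (4.5,7.3){$s_1$};
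\node[left] at (0,7.5){$p_1$}; \node[right] at (1,7.5){$p_2$};
\node[left] at (6,7.5){$p_3$}; \node[right] at (7,7.5){$p_4$};
\node[right] at (3,4){$q_0$}; \node[left] at (6,4){$q_1$};
\end{tikzpicture}
\caption{The knot $K_{4,n}$. A box labeled by an integer contains that power of a braid generator. For $K_{3,n}$, omit the maximum $s_1$, the minimum below it, and the boxes $3$ and $6$.}
\label{fig:knot}
\end{figure}

The diagram has $b$ maxima, all lying above its $b$ minima. So a level sphere just below step (2) is a $b$-bridge sphere. Its upper system is
\[
\bx=(a_1,a_2,m,s_1,\dots,s_k),
\]
and its lower system $\by$ consists of one label from each minimum. The group $G=G(K_{b,n})$ is generated by $\bx$, subject to the relations at the minima.

Let $(c,p)$ be the labels in positions $2$ and $3$ just after $\sigma_2^{-n}$ in step (1). Put
\[
F=\langle a_1,a_2\rangle=\langle c,p\rangle\leq G.
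\]
By Equation~\ref{eq:artin},
\begin{equation}\label{eq:legs}
p_1=a_1ca_1^{-1},\qquad p_2=p,\qquad p_3=p^{-1}a_1p,\qquad p_4=a_2^{-1}.
\end{equation}
In step (4), put $g=pmp^{-1}$, and put $q_{i+1}=q_i^{-1}q_{i-1}q_i$ for $i=1,2,3$. The final six labels are
\[
p_1,\quad gpg^{-1},\quad g,\quad q_3,\quad q_4,\quad p_4 .
\]
The middle minimum gives $q_3=g^{-1}$, so that $q_4=gq_2g^{-1}$. The two outer minima then give
\begin{equation}\label{eq:key}
g^{-1}p_1g=p^{-1},\qquad g^{-1}p_4g=q_2^{-1}.
\end{equation}
The construction rests on the fact that the same element $g$ occurs in both of these relations.

We check that $K_{b,n}$ is a knot. Suppose first that $k=0$. The labels $c$ and $p$ belong to different arcs of the tangle in step (1), and hence so do $p_1$ and $p_2$. The left minimum joins these two arcs, and the other two minima join them to the maximum $m$.

Suppose now that $k\geq 1$. The maxima $s_i$, together with the twist regions and minima of step (3), form a pretzel tangle $S$ with columns $3,\dots,3,6$. Exactly one column is even. So $S$ has no closed component, and it connects its four endpoints as two vertical strands would. Inserting it does not change the number of components.

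\subsection{A Third System of Meridians}\label{sec:system}

Define
\[
h=g^{-1}a_1pa_1^{-1}g,\qquad \bz=(p,\,c,\,h,\,s_1,\dots,s_k).
\]
This is a tuple of $b$ meridians.

\begin{proposition}\label{prop:generates}
The tuple $\bz$ generates $G$.
\end{proposition}

\begin{proof}
Let $H$ be the subgroup generated by $\bz$. It contains $F=\langle c,p\rangle$. Since $a_1\in F$, we also have
\[
F=a_1Fa_1^{-1}=\langle p_1,\,a_1pa_1^{-1}\rangle .
\]
The first relation in Equation~\ref{eq:key} now gives $g^{-1}Fg=\langle p^{-1},h\rangle\leq H$. As $p_4\in F$, the second relation gives $q_2\in H$. It remains to show that $m\in H$, for then $H$ contains $\bx$.

If $k=0$, then $q_1=p_3\in F$, and so $m^{-1}=q_0=q_1q_2q_1^{-1}\in H$.

If $k\geq1$, consider the $k+1$ twist regions of step (3). Except for the leftmost one, their upper labels are among $s_1^{\pm1},\dots,s_k^{\pm1},p_3$. Their lower labels therefore lie in $H$. These include $q_1$, and so $q_0=q_1q_2q_1^{-1}\in H$. One lower label of the leftmost twist region is $q_0$, and the other is inverse to a lower label of its neighbor. Both lie in $H$, and hence so does the upper label $m^{-1}$.
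\end{proof}

\subsection{A Maximal Rank Reflection Quotient}\label{sec:quotient}

Set
\[
\theta=\frac{\pi}{2n+1},\qquad u=2\sin\frac{\theta}{2},\qquad D=\sqrt{\Big(1-\frac{u^2}{3}\Big)\frac{b}{2^{\,b-1}}}.
\]

\begin{proposition}\label{prop:volumes}
The group $G$ has a reflection representation $\rho$ of rank $b$ for which
\[
\vol(\by)=D,\qquad \vol(\bx)=uD,\qquad \vol(\bz)=u^2D .
\]
In particular, $\beta(K_{b,n})=\mu(K_{b,n})=b$ and $T(K_{b,n},\rho)=uD^2$.
\end{proposition}

\begin{proof}
In $V=\R^b$ choose $b-1$ unit vectors $\xi,\eta,\zeta_1,\dots,\zeta_k$ with pairwise inner products $\frac12$. Their Gram determinant is $b/2^{b-1}$. Let $\varepsilon$ be a unit vector orthogonal to all of them, and put
\[
\alpha=\frac u3\,(2\xi-\eta)+\sqrt{1-\frac{u^2}{3}}\ \varepsilon .
\]
Then $\alpha$ is a unit vector, and
\begin{equation}\label{eq:gram}
\langle\alpha,\eta\rangle=0,\qquad \langle\alpha,\xi\rangle=\frac u2=\cos n\theta,\qquad |\det(\alpha,\xi,\eta,\zeta_1,\dots,\zeta_k)|=D .
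\end{equation}
Choose an angular coordinate on the plane $\Pi$ spanned by $\alpha$ and $\xi$ so that $\xi$ lies at angle $\theta$ and $\alpha$ lies at angle $(n+1)\theta$. Assign to $a_1$ and $a_2$ the roots in $\Pi$ at angles $0$ and $\theta$. Assign the root $\eta$ to $m$, and the root $\zeta_i$ to $s_i$. We must verify the relations at the minima.

Suppose that two adjacent labels have roots at angles $\psi$ and $\psi'$ in a common plane. By Equation~\ref{eq:artin}, the twist $\sigma_i^t$ adds $t(\psi-\psi')$ to both angles. The three factors of $\omega_n$ therefore change the four angles, in units of $\theta$, as follows:
\begin{equation}\label{eq:angles}
(0,0,1,1)\mapsto(0,n,n+1,1)\mapsto(-n,0,n+1,1)\mapsto(-n,n+1,2n+2,1).
\end{equation}
Since $(2n+1)\theta=\pi$, the labels $p_1,p_2$ both map to $r_\alpha$, and the labels $p_3,p_4$ both map to $r_\xi$.

Each twist region in steps (3) and (4) leaves its pair of reflections unchanged. Indeed, the roots entering $\sigma_2^2$ are orthogonal. In each of the other twist regions, the roots meet at angle $\pi/3$ and the exponent is divisible by $3$. So the two labels at each minimum map to the same reflection, and $\rho$ is well defined.

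The roots at the minima are $\alpha,\eta,\xi,\zeta_1,\dots,\zeta_k$. Hence $\rho$ has rank $b$ and $\vol(\by)=D$. Lemma~\ref{lem:volume} now gives $\beta(K_{b,n})=\mu(K_{b,n})=b$.

The roots of $a_1$ and $a_2$ span a parallelogram of area $\sin\theta$ in $\Pi$, while $\alpha$ and $\xi$ span one of area $\sin n\theta=\cos(\theta/2)$. The ratio of these areas is $u$. Therefore $\vol(\bx)=uD$, and Theorem~\ref{thm:duality} gives the value of $T$.

Finally, $p$ has root $\alpha$. By Equation~\ref{eq:angles}, $c$ has the root $\gamma\in\Pi$ at angle $n\theta$. The same comparison of areas shows that
\[
\gamma=\lambda\alpha+u\xi\qquad\text{for some }\lambda\in\R .
\]
The meridian $a_1pa_1^{-1}$ has a root at angle $-(n+1)\theta=n\theta-\pi$, so it also maps to $r_\gamma$. Moreover $\rho(g)=r_\alpha r_\eta r_\alpha=r_\eta$. Thus $h$ has root
\[
r_\eta(\gamma)=\gamma-2\langle\gamma,\eta\rangle\eta=\gamma-u\eta .
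\]
It follows that
\[
\vol(\bz)=|\det(\alpha,\ \lambda\alpha+u\xi,\ \gamma-u\eta,\ \zeta_1,\dots,\zeta_k)|=u^2D.\qedhere
\]
\end{proof}

\subsection{Hyperbolicity}\label{sec:hyperbolic}

We use a theorem of Bonahon and Siebenmann, proved in~\cite[Theorem 1.5]{FG09}. A prime arborescent link is hyperbolic unless it is one of the following:
\begin{enumerate}
\item[I.] the boundary of a single unknotted band;
\item[II.] a link with two isotopic components, each bounding a twice-punctured disk;
\item[III.] a pretzel link $P(i,j,l,-1)$ with $i,j,l\geq2$ and $\frac1i+\frac1j+\frac1l\geq1$, or its mirror image.
\end{enumerate}
The knots in family I have bridge number at most $2$, and family II contains no knots. Up to mirror image, the knots in family III are $P(2,3,3,-1)$ and $P(2,3,5,-1)$. These have bridge number $3$, and determinants $3$ and $1$ respectively.

\begin{lemma}\label{lem:hyperbolic}
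The knot $K_{b,n}$ is hyperbolic. For fixed $b$, different values of $n$ give different knots.
\end{lemma}

\begin{proof}
Let $R$ be the rational tangle of step (1). It meets the clasp $\sigma_2^2$ along the two strands $p_1$ and $p_2$. By Equation~\ref{eq:angles}, capping off this pair of strands, and also the pair $p_3,p_4$, would turn $R$ into a $2$-bridge knot of determinant $2n+1$. So $R$ and the clasp together form a Montesinos tangle $Q$ with denominators $2n+1$ and $2$.

If $b=3$, the complementary tangle is the twist region $\sigma_4^{-3}$. Then $K_{3,n}$ is a Montesinos knot, and its double branched cover is Seifert fibered over $S^2(2,3,2n+1)$. This manifold is irreducible, so the knot is prime.

To find the determinant of $K_{3,n}$, give the maxima $a_1,a_2,m$ the Fox colors $0,t,t'$. Colors change across a twist region by the same rule as the angles in Equation~\ref{eq:angles}. The first two minima impose
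\[
(4n+3)t=2t',\qquad (4n+4)t=t',
\]
and the third minimum imposes the sum of these equations. The determinant is therefore $4n+5\geq13$. This excludes family III and distinguishes the knots $K_{3,n}$. Family I is excluded because $\beta(K_{3,n})=3$.

If $b\geq4$, the tangle complementary to $Q$ is the pretzel tangle $S$ with three half-twists added at two of its endpoints. So $K_{b,n}$ is arborescent. Its double branched cover is the union of two manifolds which are Seifert fibered over disks. Their exceptional fibers have orders $(2,2n+1)$ and $(3,\dots,3,6)$, respectively. Each piece has at least two exceptional fibers, so it is irreducible with incompressible boundary. The cover is therefore irreducible, and the knot is prime. Since $\beta(K_{b,n})\geq4$, it is hyperbolic. By uniqueness of the torus decomposition and of these Seifert fibrations, the cover determines the orders of the exceptional fibers, and hence determines $n$.
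\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Propositions~\ref{prop:generates} and~\ref{prop:volumes}, $\bz$ is a system of $b=\beta(K_{b,n})=\mu(K_{b,n})$ meridians, and
\[
\frac{\vol(\bz)}{T(K_{b,n},\rho)}=\frac uD .
\]
By Corollary~\ref{cor:obstruction}, it is not a bridge system whenever $u<D$.

Since $n\geq2$, we have $u\leq2\sin(\pi/10)<0.62$. This gives
\begin{equation}\label{eq:D}
D^2>0.87\,b\,2^{1-b}>5\cdot 2^{-b}.
\end{equation}
On the other hand, $u^2<\theta^2<2.5/n^2$. So $u<D$ for all $n\geq2^{b/2}$. Together with Lemma~\ref{lem:hyperbolic}, this proves the theorem. \qed

\begin{remark}
For $b=3$, Equation~\ref{eq:D} gives $D>0.8$, so every $n\geq2$ works. The knot $K_{3,2}$ is prime and has a nine-crossing diagram, bridge number $3$ and determinant $13$. It is $9_{43}$, up to mirror image. For this knot,
\[
\vol(\by)=\cos\frac\pi5,\qquad \vol(\bx)=\frac12,\qquad \vol(\bz)=\sin\frac{\pi}{10}.
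\]
If $\bz$ were the upper system of a bridge sphere, the three unit roots of the lower system would span a volume of approximately $1.309$.
\end{remark}

\begin{remark}
Volume depends only on the image of a system under $\rho$, and $\rho$ kills the squares of meridians. So $\bz$ remains inequivalent to every bridge system in the $\pi$-orbifold group of~\cite{BZ89}.
\end{remark}

\section{Connected Sums}\label{sec:sums}

\begin{lemma}\label{lem:sum}
For $i=1,2$, let $L_i$ be a link with a chosen component and with a reflection representation $\rho_i$ of maximal rank $b_i$. There is a connected sum $L$ along the chosen components, and a reflection representation $\rho$ of $G(L)$ of maximal rank $b_1+b_2-1$, such that
\[
T(L,\rho)=T(L_1,\rho_1)\,T(L_2,\rho_2).
\]
If $\bz^i$ is a system of $b_i$ meridians of $L_i$, then $L$ has a system of $b_1+b_2-1$ meridians with volume $\vol(\bz^1)\vol(\bz^2)$.
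\end{lemma}

\begin{proof}
Take a $b_i$-bridge sphere for $L_i$, and remove a small ball centered at one of its punctures on the chosen component. Glue the two remaining balls so that their upper halves match. The result is a connected sum $L$ with a $(b_1+b_2-1)$-bridge sphere. The group $G(L)$ is the amalgam of $G(L_1)$ and $G(L_2)$ along a meridian $m$. The groups of the upper tangles are amalgamated along $m$ in the same way, and so are those of the lower tangles.

Write the space of $\rho_i$ as an orthogonal sum $\R v\oplus W_i$, where $v$ is the root of $m$, and let $V=\R v\oplus W_1\oplus W_2$. Let $G(L_1)$ act by $\rho_1$ on $\R v\oplus W_1$ and trivially on $W_2$, and symmetrically for $G(L_2)$. These actions agree on $m$. They define a reflection representation $\rho$ of rank $b_1+b_2-1$, which is maximal by Lemma~\ref{lem:volume}.

Abelianizing shows that a system contains a meridian of every component. After moves (1) and (3), we may therefore assume that $m$ is the first entry of each $\bz^i$. The union of the two systems, with $m$ counted once, generates $G(L)$. Its volume is $\vol(\bz^1)\vol(\bz^2)$, as one sees by projecting the other roots to $W_1\oplus W_2$.

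The same argument, carried out in the free groups of the tangles, shows that the upper and lower systems of the new bridge sphere are such unions of the old ones. The formula for $T$ follows from Theorem~\ref{thm:duality}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
Write $u_n$ and $D_n$ for the constants $u$ and $D$ belonging to $K_{3,n}$. Then $D_n>0.8$, and $u_n\to0$ as $n\to\infty$.

(a) Put $L$ in bridge position with $l>1$ bridges. By~\cite[Theorem 1.1 and Section 3.2]{BKP24}, there is an unknot $U_0$ in its complement such that $\beta(L\cup U_0)=2l-1$ and $G(L\cup U_0)$ maps onto the symmetric group $S_{2l}$, with meridians sent to transpositions. The action of $S_{2l}$ on the sum-zero hyperplane of $\R^{2l}$ gives a reflection representation of maximal rank. Let $\bx^0$ and $\by^0$ be the upper and lower systems of a minimal bridge sphere of $L\cup U_0$.

Apply Lemma~\ref{lem:sum} to sum $K_{3,n}$ with the component $U_0$. We obtain a link $L\cup U$ which satisfies MRC and has
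\[
T=\vol(\bx^0)\vol(\by^0)\,u_nD_n^2 .
\]
It has a system of $\mu(L\cup U)$ meridians with volume $\vol(\bx^0)\,u_n^2D_n$. This is less than $T$ for large $n$, and Corollary~\ref{cor:obstruction} applies.

(b) Choose $n_1,\dots,n_N$ in turn so that
\[
u_{n_i}<0.8^N\qquad\text{and}\qquad u_{n_{i+1}}<u_{n_1}\cdots u_{n_i}.
\]
The second condition makes the products $u_I=\prod_{i\in I}u_{n_i}$ distinct as $I$ ranges over the subsets of $\{1,\dots,N\}$. Let $K$ be the connected sum of the knots $K_{3,n_i}$ given by repeated use of Lemma~\ref{lem:sum}. Then $\beta(K)=\mu(K)=2N+1$.

For a nonempty subset $I$, use the system $\bz$ on the summands indexed by $I$ and the system $\bx$ on the others. The resulting system $\bz_I$ satisfies
\[
\frac{\vol(\bz_I)}{T(K,\rho)}=\frac{u_I}{D_{n_1}\cdots D_{n_N}}<1 .
\]
So none of these $2^N-1$ systems is a bridge system. Their volumes are distinct, so they are pairwise inequivalent.
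\end{proof}

\section{Back to the Conjecture}\label{sec:conclusion}

Each of our systems has the same size as some bridge system, so none of them contradicts MRC. The torsion does, however, give a test for the conjecture itself. Let $\rho$ be any reflection representation of rank $d$. By the proof of Theorem~\ref{thm:duality}, if $\beta(L)=d$ then $C_*(S^3)$ is acyclic and $T(L,\rho)\leq1$. Hence
\[
T(L,\rho)>1\quad\Longrightarrow\quad\beta(L)\geq d+1 .
\]
This argument uses the meridians on both sides of a bridge sphere, and Theorem~\ref{thm:main} shows that a generating set need not have a second side. A link with $T(L,\rho)>1$ whose group is generated by $d$ meridians would therefore disprove MRC. We do not know whether one exists.

\end{document}
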